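\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title[The noetherian property of the Brauer category]{An elementary proof of the noetherian property of the Brauer category}
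\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam and Snowden proved that finitely generated representations of the complex Brauer category are noetherian, by appealing to a difficult theorem on twisted commutative algebras. We give a short direct proof, uniform in the parameter, that needs only classical facts about symmetric groups. It combines a crude eigenvalue bound for a Jucys--Murphy element with multiplication by a determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Brauer category assembles the Brauer algebras of all ranks into one structure, by allowing diagrams whose two rows have different sizes. Sam and Snowden began a systematic study of its representations in \cite{brauercat1}. These behave much like the objects of a highest weight category, except that a finitely generated representation may have infinite length. The substitute for finite length is a noetherian theorem, and the purpose of this paper is to give an elementary proof of it.

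\subsection{Main result}

Fix $\delta \in \bC$, and write $\fG$ for the complex Brauer category in which a loop has value $\delta$ (see \S\ref{ss:brauer}). A {\bf $\fG$-module} is a linear functor from $\fG$ to complex vector spaces. We prove the following result, which is \cite[Theorems~2.3 and~5.9]{brauercat1}.

\begin{theorem} \label{thm:main}
For every $\delta \in \bC$, all submodules of finitely generated $\fG$-modules are finitely generated.
\end{theorem}

It is enough to treat a submodule $N$ of a representable module $\bP_n$. For a partition $\mu$, let $m_\mu(N)$ be the multiplicity in $N$ of the Specht module of shape $\mu$. The proof consists of three observations about these numbers:
\begin{itemize}
\item A proper inclusion between submodules of $\bP_n$ is detected by $m_\mu$ for some $\mu$ whose corners all lie within a fixed distance of the diagonal. Such a partition is nearly a square.
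\item With finitely many exceptions, these partitions lie on finitely many \emph{rays}. One moves along a ray by adding two full columns and then two full rows.
\item Along a ray, $m_\mu(N)$ is bounded and non-decreasing. To add the columns one multiplies by the determinant of a generic symmetric matrix, and to add the rows one uses a skew-symmetric matrix instead.
\end{itemize}
Thus the relevant multiplicities stop growing after some degree, and $N$ is generated by its elements up to that degree.

\subsection{Relation to previous work}

In \cite{brauercat1}, Theorem~\ref{thm:main} is deduced from the theorem of Nagpal, Sam, and Snowden \cite{sym2noeth} that the twisted commutative algebra $\Sym(\Sym^2(\bC^\infty))$ is noetherian. The proof of the latter identifies a Serre quotient of the module category with the algebraic representations of the infinite orthogonal group, applies the structure theory of those representations from \cite{infrank}, and establishes a finiteness property of the section functor by means of explicit resolutions of torsion modules. Sam and Snowden remark that Theorem~\ref{thm:main} ought to be easier than this \cite[Remark~5.10(d)]{brauercat1}. The theorem is quoted from their paper in the recent work \cite{BSW}, and we know of no other proof. Ours uses none of the results just listed; its only inputs are the three textbook facts in \S\ref{ss:classical}.

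The individual ideas have precedents:
\begin{itemize}
\item Jucys--Murphy elements for Brauer algebras are due to Nazarov \cite{nazarov}. Their eigenvalues on standard modules are known exactly; see \cite{enyang,ruisong}. We need only a rough bound, which we prove by hand.
\item Constraining composition factors by comparing an eigenvalue with the contents of boxes is a method of \cite{DWH,CDM}. The decomposition numbers were eventually found in \cite{martin}, and were used by Coulembier \cite{coulembier} to classify the tensor ideals of $\fG$, which amounts to classifying the submodules of $\bP_0$. We do not use these results.
\item The passage from Brauer diagrams to modules over $\Sym(\Sym^2 V)$ and $\Sym(\bigwedge^2 V)$ in Lemma~\ref{lem:det} is the standard one; see \cite[\S 4.3]{infrank} and \cite[\S 1]{sym2noeth}. Moving between isotypic components by means of determinants is familiar from the theory of equivariant ideals \cite{DEP}.
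\item Gan and Li \cite{ganli} obtain noetherianity from monotone bounded sequences of dimensions, for categories similar to $\mathbf{FI}$.
\end{itemize}
What appears to be new is the combination: the eigenvalue bound confines the problem to finitely many rays, and the two determinants together move along these rays.

\subsection{Outline}

In \S\ref{sec:prelim}, we fix notation and state the facts we need. Theorem~\ref{thm:main} is proved in \S\ref{sec:noeth}. The introduction of \cite{brauercat1} contains two further theorems, on the triangular structure and the lowest weight theory of $\fG$. For completeness, we prove these directly in \S\ref{sec:lowest}, which is independent of \S\ref{sec:noeth}.

\section{Preliminaries} \label{sec:prelim}

\subsection{The Brauer category} \label{ss:brauer}

The objects of $\fG$ are the sets $[n]=\{1,\ldots,n\}$ for $n \ge 0$. (Allowing all finite sets gives an equivalent category.) A {\bf diagram} $[n] \to [d]$ is a perfect matching on the disjoint union of the source $[n]$ and the target $[d]$. An edge is {\bf vertical} if it joins the source to the target, and {\bf horizontal} otherwise. The diagrams form a basis of $\Hom_\fG([n],[d])$. To compose two diagrams, one glues them along their common row, replaces each path by an edge, and replaces each closed loop by a factor of $\delta$. The diagrams $[d] \to [d]$ with only vertical edges form the symmetric group $\fS_d$.

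For a $\fG$-module $M$, we write $M(d)$ for $M([d])$, and call it the {\bf degree $d$} part of $M$. We let $T_kM$ be the submodule generated by the elements of degree $\le k$, with $T_{-1}M=0$. The {\bf principal projective} $\bP_n$ is given by $\bP_n(d)=\Hom_\fG([n],[d])$. By Yoneda's lemma, maps $\bP_n \to M$ correspond to elements of $M(n)$. Thus $\bP_n$ is projective, and the finitely generated modules are the quotients of finite sums of principal projectives.

\subsection{Partitions}

We identify a partition $\mu$ with its Young diagram, and write $\mu^\dag$ for its transpose. The box $(i,j)$, in row $i$ and column $j$, has {\bf content} $j-i$. A {\bf corner} of $\mu$ is a box whose removal leaves a partition. The number of corners is the number of distinct non-zero parts. We write $\Sp_\mu$ for the Specht module. For a $\fG$-module $M$, we let $m_\mu(M)$ be the multiplicity of $\Sp_\mu$ in the $\fS_d$-representation $M(d)$, where $d=\vert\mu\vert$.

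\subsection{Three classical facts} \label{ss:classical}

We use the following results on symmetric groups.
\begin{itemize}
\item[(F1)] \emph{Branching} \cite{OV}. Let $\vert\mu\vert=d \ge 1$. The restriction of $\Sp_\mu$ to $\fS_{d-1}$ is the direct sum of the $\Sp_{\mu \setminus \square}$ over the corners $\square$ of $\mu$. The element $\sum_{i<d} (i\;d)$ acts on the summand $\Sp_{\mu \setminus \square}$ by the content of $\square$.
\item[(F2)] \emph{Matchings} \cite[VII, (2.4)]{macdonald}. The permutation representation of $\fS_d$ on the perfect matchings of $[d]$ is the direct sum of the $\Sp_\nu$, each taken once, over the partitions $\nu$ of $d$ with all parts even.
\item[(F3)] \emph{Schur--Weyl duality} \cite[Lectures~4, 6, and~15]{FH}. For $V=\bC^r$, we have $V^{\otimes d} \cong \bigoplus_\nu \bS_\nu(V) \otimes \Sp_\nu$, summed over the partitions of $d$ with at most $r$ parts. The $\bS_\nu(V)$ are pairwise non-isomorphic irreducible representations of $\GL(V)$, and $\bS_\nu(V) \otimes \det \cong \bS_{\nu+(1^r)}(V)$. Also, $\Sp_\nu$ is self-dual and $\Sp_\nu \otimes \sgn \cong \Sp_{\nu^\dag}$.
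\end{itemize}

\section{The noetherian property} \label{sec:noeth}

Throughout this section, we fix $n \ge 0$ and put
\[
P=\bP_n, \qquad c=2n+\vert 1-\delta \vert.
\]
We let $X$ be the set of partitions $\mu$ such that $m_\mu(P) \ne 0$ and every corner of $\mu$ has content in the interval $[-c,c]$.

\subsection{Detecting submodules} \label{ss:detect}

Let $d \ge 1$. For $1 \le i<d$, let $s_i \in \fS_d$ be the transposition $(i\;d)$. Let $e_i \colon [d] \to [d]$ be the diagram that has the horizontal edge $\{i,d\}$ in both rows and agrees with the identity elsewhere. Up to an additive constant,
\[
x=\sum_{i=1}^{d-1} (s_i-e_i)
\]
is Nazarov's Jucys--Murphy element. The point of the next lemma is that the bound does not depend on $d$.

\begin{lemma} \label{lem:eigen}
Every eigenvalue of $x$ on $P(d)$ has absolute value at most $c$.
\end{lemma}

\begin{proof}
Let $\alpha \colon [n] \to [d]$ be a diagram, and write $v'$ for the partner in $\alpha$ of a vertex $v$. Let $i<d$ be a vertex of the target. If $i' \ne d$ then $s_i\alpha$ and $e_i\alpha$ are both diagrams. They are obtained from $\alpha$ by replacing the edges $\{i,i'\}$ and $\{d,d'\}$ with
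\[
\{d,i'\},\ \{i,d'\} \quad \text{for $s_i\alpha$}, \qquad\qquad
\{d,i\},\ \{i',d'\} \quad \text{for $e_i\alpha$}.
\]
We sort the terms $(s_i-e_i)\alpha$ of $x\alpha$ according to the position of $i'$.
\begin{itemize}
\item If $i'=j$ is a vertex of the target other than $d$, then the above description gives $s_i\alpha=e_j\alpha$ and $s_j\alpha=e_i\alpha$. The terms for $i$ and $j$ therefore cancel.
\item If $i'$ is in the source, the term is a difference of two diagrams. There are at most $n$ such $i$.
\item If $i'=d$, the term is $(1-\delta)\alpha$. There is at most one such $i$.
\end{itemize}
Let $\Vert \cdot \Vert$ be the $\ell^1$-norm on $P(d)$ with respect to the basis of diagrams. We have shown that $\Vert x\alpha \Vert \le c$ for every basis vector $\alpha$. Hence $\Vert xz \Vert \le c \Vert z \Vert$ for all $z \in P(d)$, and the lemma follows.
\end{proof}

\begin{proposition} \label{prop:detect}
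If $K \subsetneq N$ are submodules of $P$ then $m_\mu(K)<m_\mu(N)$ for some $\mu \in X$.
\end{proposition}

\begin{proof}
Put $Q=N/K$, let $d$ be minimal with $Q(d) \ne 0$, and let $\Sp_\mu$ be a summand of $Q(d)$. Then $m_\mu(K)<m_\mu(N) \le m_\mu(P)$, so it remains to bound the contents of the corners of $\mu$. If $d=0$ there are no corners, so assume $d \ge 1$. Each $e_i$ factors through $[d-2]$, and so acts by zero on $Q(d)$. Thus $x$ acts on $Q(d)$ as $\sum_{i<d} s_i$. By (F1), the content of each corner of $\mu$ is an eigenvalue of $x$ on $Q(d)$. Since $Q(d)$ is a subquotient of $P(d)$, it is also an eigenvalue of $x$ on $P(d)$, and Lemma~\ref{lem:eigen} applies.
\end{proof}

\subsection{Rays}

For a partition $\mu=(\mu_1,\ldots,\mu_b)$ with exactly $b \ge 1$ non-zero parts, put
\[
\mu^+=(\mu_1+2,\ \mu_1+2,\ \mu_1+2,\ \mu_2+2,\ \ldots,\ \mu_b+2).
\]
That is, we add two columns of height $b$, and then two rows of length $\mu_1+2$. A {\bf ray} is a sequence $\mu, \mu^+, \mu^{++}, \ldots$ in which $\mu$ is non-empty and $\mu_1$ is even. All members of a ray have even first part, and they all have the same number of corners.

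\begin{lemma} \label{lem:count}
Let $\mu$ be a partition with $q$ corners.
\begin{enumerate}
\item We have $m_\mu(P) \le (q+1)(q+2) \cdots (q+n)$. In particular, $m_\mu(P)$ is bounded along any ray.
\item If $m_\mu(P) \ne 0$ then $\mu$ has at most $n$ odd parts.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $P(d)$ is the restriction to $\fS_d$ of the permutation representation of $\fS_{d+n}$ on perfect matchings. By (F1) and (F2), $m_\mu(P)$ is therefore the number of ways of adding $n$ boxes to $\mu$, one at a time, so that each step gives a partition and the final partition has all parts even. This gives (b). There are $q+1$ ways to add a box to a partition with $q$ corners, and the result has at most $q+1$ corners. This gives (a).
\end{proof}

\begin{proposition} \label{prop:rays}
The set $X$ is contained in the union of a finite set and finitely many rays.
\end{proposition}

\begin{proof}
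For a non-empty partition $\mu$, let $a=\mu_1$, let $b$ be the number of non-zero parts, and let $p$ be the number of parts equal to $a$. Define the \emph{type} of $\mu$ to be the integer $a-b$ together with the list $(a-\mu_{p+1}, \ldots, a-\mu_b)$. A partition is determined by its type and its first part. Passing from $\mu$ to $\mu^+$ preserves the type and increases the first part by~2.

Suppose $\mu \in X$. The boxes $(b,\mu_b)$ and $(p,a)$ are corners, and so
\[
-c \le \mu_b-b \le a-b \le a-p \le c.
\]
It follows that $\vert a-b \vert \le c$, that $b-p \le 2c$, and that $a-\mu_b \le 2c$. Thus only finitely many types occur in $X$.

Discard the empty partition, and the finitely many $\mu \in X$ with $a \le n+c$. Each remaining $\mu$ has $p \ge a-c>n$ parts equal to $a$, and so $a$ is even by Lemma~\ref{lem:count}(b). Hence the remaining partitions of a given type all lie on the ray that starts at the smallest of them.
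\end{proof}

\subsection{Monotonicity}

We next compare the multiplicities of different partitions in a single submodule.

\begin{lemma} \label{lem:det}
Let $N$ be a submodule of $P$, let $r \ge 1$, and let $\nu$ be a partition with at most $r$ parts.
\begin{enumerate}
\item We have $m_\nu(N) \le m_{\nu+(2^r)}(N)$.
\item If $r$ is even then $m_{\nu^\dag}(N) \le m_{(\nu+(2^r))^\dag}(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts at once. Let $V=\bC^r$. For (a), let $\chi$ be the trivial character of the symmetric groups and let $E=\Sym^2 V$. For (b), let $\chi=\sgn$ and $E=\bigwedge^2 V$. Write $uv$ for the image of $u \otimes v$ in $E$, and let $A$ be the polynomial ring $\Sym(E)$. For a $\fG$-module $M$, form the sum of coinvariant spaces
\[
F(M)=\bigoplus_{d \ge 0} \big( V^{\otimes d} \otimes M(d) \otimes \chi \big)_{\fS_d}.
\]
This is an exact functor to representations of $\GL(V)$, so $F(N) \subset F(P)$. By (F3), the multiplicity of $\bS_\nu(V)$ in $F(N)$ is $m_\nu(N)$ in case (a), and $m_{\nu^\dag}(N)$ in case (b). It therefore suffices to construct an equivariant injection $F(N) \otimes \det^2 \to F(N)$.

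We first compute $F(P)$. Let $\pi$ be a set of disjoint edges on $[n]$, and let $k=k(\pi)$ be the number of vertices it leaves uncovered. For $h \ge 0$, let $\alpha_{\pi,h} \colon [n] \to [k+2h]$ be the diagram that has the edges $\pi$ in its source, joins the uncovered vertices in order to $1,\ldots,k$, and has the edges $\{k+1,k+2\}, \ldots, \{k+2h-1,k+2h\}$ in its target. Up to a permutation of the target, each diagram with source $[n]$ equals exactly one $\alpha_{\pi,h}$. The stabilizer $H$ of $\alpha_{\pi,h}$ is generated by the permutations that flip one of these last $h$ edges, which are odd, and those that interchange two of them, which are even. So the map $w \mapsto w \otimes \alpha_{\pi,h}$ identifies the contribution of this orbit to $F(P)$ with
\[
(V^{\otimes (k+2h)} \otimes \chi)_H = V^{\otimes k} \otimes \Sym^h(E).
\]
Summing over $\pi$ and $h$, we obtain an equivariant identification of $F(P)$ with the free $A$-module $\bigoplus_\pi V^{\otimes k(\pi)} \otimes A$.

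Let $\iota \colon [d] \to [d+2]$ be the identity diagram with the extra edge $\{d+1,d+2\}$ in its target. Since $\iota$ commutes with $\fS_d$, for $u,v \in V$ the rule
\[
w \otimes z \mapsto (w \otimes u \otimes v) \otimes \iota z \qquad (w \in V^{\otimes d},\ z \in P(d))
\]
defines an operator on $F(P)$. It preserves $F(N)$, because $N$ is a submodule. As $\iota \alpha_{\pi,h}=\alpha_{\pi,h+1}$, this operator is multiplication by $uv \in A$. Thus $F(N)$ is an $A$-submodule of a free $A$-module.

Finally, let $v_1,\ldots,v_r$ be a basis of $V$, and put $f=\det(v_iv_j) \in A$. This is the determinant of a generic symmetric matrix in case (a), and of a generic skew-symmetric matrix of even size in case (b). In both cases $f \ne 0$, and $gf=\det(g)^2 f$ for $g \in \GL(V)$. Since $A$ is a domain, multiplication by $f$ is the required injection.
\end{proof}

\begin{proposition} \label{prop:mono}
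For a submodule $N$ of $P$, the multiplicity $m_\mu(N)$ is non-decreasing along every ray.
\end{proposition}

\begin{proof}
Let $\mu$ be a member of a ray, with $b$ non-zero parts, and put $\rho=\mu+(2^b)$. Lemma~\ref{lem:det}(a) gives $m_\mu(N) \le m_\rho(N)$. The partition $\rho^\dag$ has $r=\mu_1+2$ parts, this number is even, and $(\rho^\dag+(2^r))^\dag=\mu^+$. So Lemma~\ref{lem:det}(b) gives $m_\rho(N) \le m_{\mu^+}(N)$.
\end{proof}

\subsection{Proof of the main theorem}

We now put the three propositions together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The class of noetherian modules is closed under finite direct sums and quotients. It is therefore enough to show that a submodule $N$ of $P$ is finitely generated.

By Proposition~\ref{prop:rays}, we have $X \subset X_0 \cup R_1 \cup \cdots \cup R_s$, where $X_0$ is finite and each $R_i$ is a ray. By Lemma~\ref{lem:count}(a), the function $\mu \mapsto m_\mu(N)$ attains a maximum on $R_i$, say at $\nu(i)$. Choose an integer $t$ that bounds the sizes of the $\nu(i)$ and of the members of $X_0$, and put $K=T_tN$. This module agrees with $N$ in degrees $\le t$, and it is finitely generated since each $N(d)$ is finite dimensional.

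Let $\mu \in X$. If $\vert\mu\vert \le t$ then $m_\mu(K)=m_\mu(N)$. Otherwise, $\mu$ comes after $\nu(i)$ on some ray $R_i$, and Proposition~\ref{prop:mono}, applied to $K$, gives
\[
m_\mu(K) \ge m_{\nu(i)}(K) = m_{\nu(i)}(N) \ge m_\mu(N).
\]
Proposition~\ref{prop:detect} now shows that $K=N$.
\end{proof}

\begin{example}
Take $n=0$. The proof of Lemma~\ref{lem:eigen} shows that $x$ acts on $\bP_0(d)$ by the scalar $1-\delta$. A non-empty partition arising in the proof of Proposition~\ref{prop:detect} is then a rectangle of even width whose corner has content $1-\delta$. If $\delta$ is not an integer there are none, and if $\delta$ is an integer they form a single ray. For $\delta=0$, this ray is $(2), (4^3), (6^5), \ldots$.
\end{example}

\begin{remark}
Morphisms that lower the degree, and the parameter $\delta$, are needed only in \S\ref{ss:detect}. They are essential there: they cut the problem down to partitions with a bounded number of corners, on which the multiplicities are bounded. In particular, our argument does not reprove the theorem of \cite{sym2noeth}, where no such morphisms are available.
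\end{remark}

\section{Lowest weight theory} \label{sec:lowest}

We now prove \cite[Theorems~2.1 and~2.2]{brauercat1}. The arguments are the usual ones, based on the filtration by the number of vertical edges as in \cite{graham}, and we claim no novelty for them. Other treatments can be found in \cite{BS,ruisong}.

\subsection{Triangular structure}

Call a diagram {\bf upwards} if its source has no horizontal edge, and {\bf downwards} if its target has none. These diagrams span subcategories $\fU$ and $\fD$ of $\fG$ that contain all objects. A morphism that factors through $[k]$ is a combination of diagrams with at most $k$ vertical edges, so the objects $[n]$ are pairwise non-isomorphic. With the usual order on them, the next proposition says that $\fG$ is a triangular category in the sense of \cite[\S 4.1]{brauercat1}.

\begin{proposition} \label{prop:tri}
The subcategories $\fU$ and $\fD$ have the following properties.
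\begin{enumerate}
\item Both $\End_\fU([k])$ and $\End_\fD([k])$ equal the semisimple algebra $\bC[\fS_k]$.
\item Both $\Hom_\fU([k],[d])$ and $\Hom_\fD([d],[k])$ vanish unless $k \le d$.
\item Composition is an isomorphism
\[
\bigoplus_{k \ge 0} \Hom_\fU([k],[d]) \otimes_{\bC[\fS_k]} \Hom_\fD([n],[k]) \to \Hom_\fG([n],[d]).
\]
It carries the $k$th summand onto the span of the diagrams with $k$ vertical edges.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (a) and (b) follow by counting vertices. The $k$th summand in (c) has a basis indexed by the $\fS_k$-orbits of pairs consisting of an upwards diagram $[k] \to [d]$ and a downwards diagram $[n] \to [k]$. Composing such a pair creates no loop, and gives a diagram with $k$ vertical edges. The pairs with a given composite correspond to the numberings of its vertical edges by $[k]$, and these form one orbit.
\end{proof}

\subsection{Standard modules}

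For a finite dimensional representation $W$ of $\fS_k$, put
\[
\Delta(W)=(\bP_k/T_{k-1}\bP_k) \otimes_{\bC[\fS_k]} W.
\]
By Yoneda's lemma, a map $\Delta(W) \to M$ is the same as an $\fS_k$-map $W \to M(k)$ whose image is killed by all morphisms to smaller objects. Thus $\Delta_\lambda=\Delta(\Sp_\lambda)$ is the {\bf standard module} of \cite{brauercat1}.

By Proposition~\ref{prop:tri}(c), $T_k\bP_n$ is spanned by the diagrams with at most $k$ vertical edges. Hence $\Delta(W)(d)=\Hom_\fU([k],[d]) \otimes_{\bC[\fS_k]} W$. In particular, $\Delta(W)$ vanishes in degrees below $k$, and is generated by its degree $k$ part, which is $W$.

\begin{lemma} \label{lem:layers}
If $Q$ is a summand of $\bP_n$ then $T_kQ/T_{k-1}Q$ is a finite direct sum of modules $\Delta_\mu$ with $\vert\mu\vert=k$.
\end{lemma}

\begin{proof}
The module $T_k\bP_n/T_{k-1}\bP_n$ vanishes in degrees below $k$, and its degree $k$ part is $W=\Hom_\fD([n],[k])$. The resulting map to it from $\Delta(W)$ is an isomorphism by Proposition~\ref{prop:tri}(c). Since $T_k$ commutes with direct sums, $T_kQ/T_{k-1}Q$ is a summand of $\Delta(W)$. The mapping property gives $\End(\Delta(W))=\End_{\fS_k}(W)$, so every summand has the form $\Delta(W')$ for a summand $W'$ of $W$.
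\end{proof}

\subsection{Simple and projective modules}

The remaining statements follow quickly.

\begin{theorem}
For each partition $\lambda$, say of $n$, there are modules $L_\lambda$ and $P_\lambda$ with the following properties.
\begin{enumerate}
\item Up to isomorphism, $L_\lambda$ is the only simple module that vanishes in degrees below $n$ and is $\Sp_\lambda$ in degree $n$. Every simple module is isomorphic to exactly one $L_\lambda$.
\item There is a surjection $\Delta_\lambda \to L_\lambda$, and each simple subquotient of its kernel is an $L_\mu$ with $\vert\mu\vert>n$.
\item The module $P_\lambda$ is a projective cover of $L_\lambda$. The $P_\lambda$ are precisely the finitely generated indecomposable projective modules.
\item The module $P_\lambda$ has a finite filtration whose top quotient is $\Delta_\lambda$, and whose other quotients are modules $\Delta_\mu$ with $\vert\mu\vert<n$.
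\end{enumerate}
\end{theorem}

\begin{proof}
(a) and (b). A submodule of $\Delta_\lambda$ is proper if and only if it vanishes in degree $n$. So there is a largest proper submodule, and we let $L_\lambda$ be the quotient by it. If $M$ is simple and $\Sp_\lambda$ occurs in its lowest non-zero degree, then there is a non-zero map $\Delta_\lambda \to M$, and so $M \cong L_\lambda$. This proves (a). Part (b) follows, as the kernel of $\Delta_\lambda \to L_\lambda$ vanishes in degrees $\le n$.

(c) Since $\End(\bP_n)$ is finite dimensional, $\bP_n$ is a finite sum of indecomposable modules. As $L_\lambda(n) \ne 0$, one of them, which we call $P_\lambda$, has a surjection $\psi$ onto $L_\lambda$. Suppose that a submodule $K \subset P_\lambda$ satisfies $\psi(K) \ne 0$. By projectivity, $P_\lambda$ has an endomorphism $\phi$ with image in $K$ such that $\psi\phi=\psi$. The algebra $\End(P_\lambda)$ is finite dimensional and has no non-trivial idempotents, so each of its elements is nilpotent or invertible. Since $\phi$ is not nilpotent, $K=P_\lambda$. Thus $\ker\psi$ contains every proper submodule, and $\psi$ is a projective cover.

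Now let $Q$ be any finitely generated indecomposable projective. It has a simple quotient $L_\lambda$, and the quotient map lifts to a map $Q \to P_\lambda$. By the above, this lift is surjective. It therefore splits, and so is an isomorphism.

(d) Apply Lemma~\ref{lem:layers} to the filtration $0 \subset T_0P_\lambda \subset \cdots \subset T_nP_\lambda=P_\lambda$. Only the top quotient remains to be identified. Since $\psi$ kills $T_{n-1}P_\lambda$, this quotient surjects onto $L_\lambda$, and it has a unique maximal submodule because $P_\lambda$ does. Being a direct sum of standard modules, it must be $\Delta_\lambda$.
\end{proof}

\end{document}
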